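\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Connection Probabilities of Multiple FK-Ising Interfaces\\ by Induction on the Number of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
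Feng, Peltola, and Wu determined the scaling limits of the interfaces and of the connection probabilities in the critical FK-Ising model on a polygon with $2N$ marked points and arbitrary planar boundary wiring. We give a short proof of both results, including the explicit and Coulomb gas formulas for the partition function. The only lattice limits that we import are the convergence of one interface and the four-point crossing formula. The rest is an induction on $N$, which compares two orders of sampling the curves. It needs no multi-point observable and no analysis of martingales at swallowing times, and it gives the joint limit of all $N$ curves.
\end{abstract}

\section{Introduction}

Among the basic observables of a critical planar percolation model are the probabilities that given boundary arcs are joined by open paths. For Bernoulli percolation in a rectangle, their limit was predicted by Cardy~\cite{Car92} and established on the triangular lattice by Smirnov~\cite{Smi01}. The analogous formula for the FK-Ising model is due to Chelkak and Smirnov~\cite{CS12}. For polygons with any number of sides, Flores, Simmons, Kleban, and Ziff~\cite{FSKZ17} derived predictions from conformal field theory, and Feng, Peltola, and Wu~\cite{FPW24} proved them for the FK-Ising model.

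This article gives a simpler proof of the FK-Ising results of~\cite{FPW24}. The idea is to look at the rare event that one interface stays very close to the boundary. Given this event, the other $N-1$ interfaces barely notice the first one, so their law is known by induction. Given the other interfaces, the probability of the event is known from the theory of a single $\SLE$. Bayes' rule then identifies the law of all the curves up to a constant.

We fix the setup in Sections~\ref{sec:model}--\ref{sec:pf} and state the results in Section~\ref{sec:results}. Throughout, $\kappa=16/3$ and $h=(6-\kappa)/(2\kappa)=1/16$.

\subsection{The FK-Ising model in polygons}\label{sec:model}

\paragraph{Notation and terminology.}
A \emph{polygon} $(\Omega;x_1,\dots,x_{2N})$ is a bounded simply connected domain with $2N$ distinct boundary points (prime ends) in counterclockwise order. Discrete polygons $(\Omega^\delta;x_1^\delta,\dots,x_{2N}^\delta)$ on $\delta\mathbb Z^2$ are the usual ones~\cite{CS12,FPW24}, with slits allowed. The arcs $(x^\delta_{2r-1}\,x^\delta_{2r})$ are wired and the others are free. The loop representation of a bond configuration $\omega$ consists of $n(\omega)$ loops and $N$ interfaces. The interfaces pair the marked points according to an element $\vartheta^\delta$ of $\LP_N$, the set of non-crossing pairings (\emph{link patterns}) of $\{1,\dots,2N\}$.

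\paragraph{Boundary conditions.}
A non-crossing wiring of the $N$ wired arcs outside $\Omega^\delta$ is encoded by an exterior link pattern $\beta\in\LP_N$. Let $\PP^\delta_\beta$ be the random-cluster measure with this boundary condition, $q=2$, and $p=\sqrt2/(1+\sqrt2)$. Gluing $\alpha$ to $\beta$ produces some number $L$ of loops, and the \emph{meander matrix} is $\M_{\alpha,\beta}=2^{L/2}$. By Euler's formula (see, e.g.,~\cite[Proposition~3.17]{DCS12}), $\PP^\delta_\beta[\omega]$ is proportional to $2^{n(\omega)/2}\M_{\vartheta^\delta(\omega),\beta}$. We therefore work with the \emph{loop measure} $\PP^\delta[\omega]\propto2^{n(\omega)/2}$, from which all boundary conditions are recovered:
\begin{equation}\label{eq:reweight}
\PP^\delta_\beta[\omega]=\frac{\M_{\vartheta^\delta(\omega),\beta}}{\E^\delta[\M_{\vartheta^\delta,\beta}]}\,\PP^\delta[\omega].
\end{equation}

\paragraph{Markov property.}
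The loop measure is symmetric under the exchange of primal and dual. Conditionally on some of the interfaces, the configuration in each remaining component is distributed according to the loop measure of that component. For $N=1$, this is the FK-Ising model with Dobrushin boundary conditions.

\paragraph{Scaling limits.}
Discrete polygons converge to a polygon \emph{in the Carath\'eodory sense} if there are conformal maps $\Phi_\delta\colon\Omega^\delta\to\U$ and $\Phi\colon\Omega\to\U$ onto the unit disc such that $\Phi_\delta^{-1}\to\Phi^{-1}$ locally uniformly and $\Phi_\delta(x_j^\delta)\to\Phi(x_j)$ for all $j$. This is implied by the close-Carath\'eodory convergence assumed in~\cite{FPW24}. As there, curves are compared through their images in $\overline\U$, in the uniform metric modulo reparameterization.

\subsection{Partition functions}\label{sec:pf}

Consider the following properties of a function $F$ of real variables $x_1<\dots<x_{2N}$.
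\begin{itemize}
\item[(PDE)] For every $j$, we have $\D_jF=0$, where
\[
\D_j=\frac83\,\partial_j^2+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\,\partial_i-\frac1{8(x_i-x_j)^2}\Big).
\]
\item[(COV)] $F(x)=\prod_i\varphi'(x_i)^h\,F(\varphi(x_1),\dots,\varphi(x_{2N}))$ for all M\"obius maps $\varphi$ of the upper half-plane $\HH$ that keep the points in increasing order.
\item[(PLB)] $|F(x)|\le C\prod_{i<j}\max\{x_j-x_i,(x_j-x_i)^{-1}\}^p$ for some $C,p>0$.
\end{itemize}
The \emph{pure partition functions} $\Z_\alpha$ are the unique functions with these properties such that $\Z_\emptyset=1$ and, as $x_j,x_{j+1}\to x_*\in(x_{j-1},x_{j+2})$,
\begin{equation}\label{eq:asyZ}
(x_{j+1}-x_j)^{1/8}\Z_\alpha\longrightarrow\mathbf 1\{\{j,j+1\}\in\alpha\}\,\Z_{\alpha\setminus\{j,j+1\}},
\end{equation}
where the right side is evaluated at the remaining points. They exist and are positive~\cite{Wu20}. Conformal covariance extends them to polygons whose boundary is smooth near the marked points.

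Write $\beta=\{\{a_1,b_1\},\dots,\{a_N,b_N\}\}$ with $a_r<b_r$. The two formulas of~\cite{FPW24} are
\begin{align}
\F_\beta&=\prod_{r}|x_{b_r}-x_{a_r}|^{-1/8}\Bigg(\sum_{\tau\in\{\pm1\}^N}\prod_{r<s}\bigg|\frac{(x_{a_s}-x_{a_r})(x_{b_s}-x_{b_r})}{(x_{b_s}-x_{a_r})(x_{a_s}-x_{b_r})}\bigg|^{\tau_r\tau_s/4}\Bigg)^{1/2},\label{eq:F}\\
\G_\beta&=C_0^N\int_{x_{a_1}}^{x_{b_1}}\!\!\cdots\int_{x_{a_N}}^{x_{b_N}}f\,\ud u_1\cdots\ud u_N,\qquad C_0=\frac{\sqrt2\,\Gamma(1/2)}{\Gamma(1/4)^2},\label{eq:G}
\end{align}
where
\[
f=\prod_{i<j}(x_j-x_i)^{3/8}\prod_{r<s}(u_s-u_r)^{3/2}\prod_{i,r}(u_r-x_i)^{-3/4}.
\]
The contours are disjoint paths in $\HH$. The branch of $f$ is positive when $u_r\in(x_{a_r},x_{a_r+1})$ for all $r$.

\subsection{Results: Multiple interfaces and connection probabilities}\label{sec:results}

Suppose that the discrete polygons converge to $(\Omega;x_1,\dots,x_{2N})$ in the Carath\'eodory sense. Fix $\beta\in\LP_N$ and a conformal map $\varphi\colon\Omega\to\HH$ with $\varphi(x_1)<\dots<\varphi(x_{2N})$. The following are Theorems~1.5 and~1.8 of~\cite{FPW24}.

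\begin{theorem}\label{thm:loewner}
We have $\F_\beta=\G_\beta$. Under $\PP_\beta^\delta$, the interface starting from $x_i^\delta$ converges weakly to a random curve. Until $\varphi(x_{i-1})$ or $\varphi(x_{i+1})$ is swallowed, the image of this curve under $\varphi$ is the Loewner chain driven by
\begin{equation}\label{eq:sde}
\ud W_t=\sqrt\kappa\,\ud B_t+\kappa\,(\partial_i\log\F_\beta)(V^1_t,\dots,V_t^{i-1},W_t,V_t^{i+1},\dots,V_t^{2N})\,\ud t,\qquad \ud V^j_t=\frac{2\,\ud t}{V^j_t-W_t},
\end{equation}
with $W_0=\varphi(x_i)$ and $V_0^j=\varphi(x_j)$.
\end{theorem}

\begin{theorem}\label{thm:proba}
For every $\alpha\in\LP_N$, we have
\[
\lim_{\delta\to0}\PP^\delta_\beta[\vartheta^\delta=\alpha]=\M_{\alpha,\beta}\,\frac{\Z_\alpha(\varphi(x_1),\dots,\varphi(x_{2N}))}{\F_\beta(\varphi(x_1),\dots,\varphi(x_{2N}))}.
\]
\end{theorem}

The case $N=1$ is~\cite{CDHKS14}, and the case $N=2$ is treated in~\cite{CS12,KS18}. For general $N$, Izyurov~\cite{Izy22} proved the convergence of the interfaces for one boundary condition, using a multi-point holomorphic observable. The proof in~\cite{FPW24} constructs such an observable for every $\beta$ and extracts the drift from its expansion. It then finds the probabilities by following the martingales $\Z_\alpha/\F_\beta$ up to a swallowing time. Karrila~\cite{Kar22} found a short replacement for this last step in some models with $\kappa\le4$, but his argument takes the unconditioned limit of the interface as an input.

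In another direction, Beffara, Peltola, and Wu~\cite{BPW21} proved that the interfaces converge conditionally on $\vartheta^\delta$. They use tightness, crossing estimates, and the uniqueness of a law invariant under resampling each curve; see also~\cite{Zha23}. This does not determine the law of $\vartheta^\delta$. Ambrosio, Miller, and Yuan~\cite{AMY25} describe the unconditioned continuum law by resampling two curves at a time, and leave the formula for its connection probabilities as a conjecture. The idea of exploiting conditional laws comes from these works, but we do not use their convergence or uniqueness theorems. Our strategy is as follows.
\begin{itemize}
\item We show that $\F_\beta=\G_\beta=\sum_\alpha\M_{\alpha,\beta}\Z_\alpha$ (Proposition~\ref{prop:identity}). As in~\cite{FPW24}, this rests on a uniqueness theorem of Flores and Kleban. We check its hypotheses by short direct computations, which do not involve the lattice model.
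\item We prove by induction that the joint law of the curves under $\PP^\delta$ converges to an iterated $\SLE$ measure (Proposition~\ref{prop:main}). The induction provides the conditional laws and the probabilities of the patterns at once, and tightness is part of its conclusion.
\item Theorem~\ref{thm:proba} follows by taking total masses, and Theorem~\ref{thm:loewner} by taking a marginal.
\end{itemize}

\paragraph{Organization of this article.}
Sections~\ref{sec:functions}, \ref{sec:interfaces}, and~\ref{sec:final} carry out these three steps. The main imported results are Theorem~\ref{thm:FK} and the statements (I1)--(I5) in Section~\ref{sec:prelim}. No result of~\cite{FPW24} is used. Its theorem on Coulomb gas integrals for other values of $\kappa$ (see also~\cite{FLPW24}) is not needed and is not reproved here.

\section{Properties of partition functions}\label{sec:functions}

\begin{proposition}\label{prop:identity}
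For every link pattern $\beta$, we have $\F_\beta=\G_\beta=\sum_\alpha\M_{\alpha,\beta}\Z_\alpha$.
\end{proposition}

\begin{theorem}[{\cite[Lemma~1]{FK15}}]\label{thm:FK}
Suppose that $F$ satisfies \textnormal{(PDE)}, \textnormal{(COV)}, and \textnormal{(PLB)}, and that $(x_{j+1}-x_j)^{1/8}F\to0$ as $x_j,x_{j+1}\to x_*$, for all $1\le j<2N$ and $x_*\in(x_{j-1},x_{j+2})$. Then $F=0$.
\end{theorem}

Given $j$, let $\beta'\in\LP_{N-1}$ be obtained from $\beta$ by deleting $j$ and $j+1$ and, if they were not linked to each other, linking their two partners. For a family $(F_\beta)$ with $F_\emptyset=1$, consider the property
\begin{itemize}
\item[(ASY)] As $x_j,x_{j+1}\to x_*$, the function $(x_{j+1}-x_j)^{1/8}F_\beta$ tends to $\sqrt2\,F_{\beta'}$ if $\{j,j+1\}\in\beta$, and to $F_{\beta'}$ otherwise.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
If $\{j,j+1\}\in\alpha$, then $\M_{\alpha,\beta}/\M_{\alpha\setminus\{j,j+1\},\beta'}$ equals $\sqrt2$ when $\{j,j+1\}\in\beta$, and $1$ otherwise. By~\eqref{eq:asyZ}, the family $\sum_\alpha\M_{\alpha,\beta}\Z_\alpha$ satisfies (ASY). It inherits (PDE), (COV), and (PLB) from the $\Z_\alpha$. The families $\F_\beta$ and $\G_\beta$ have the same four properties by Lemmas~\ref{lem:F} and~\ref{lem:G} below. Now apply Theorem~\ref{thm:FK} to the differences, by induction on $N$.
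\end{proof}

Both lemmas use the same computation. Let $V=\prod_{p<q}(y_q-y_p)^{\theta e_pe_q}$ with $e_j=1$. Put $w_p=1/(y_j-y_p)$ and, summing over $p\ne j$,
\[
A=\sum e_pw_p,\qquad B=\sum e_pw_p^2,\qquad C=\sum e_p^2w_p^2.
\]
Since $w_p-w_q=(y_p-y_q)w_pw_q$, we have
\begin{equation}\label{eq:calc}
\frac{\partial_jV}{V}=\theta A,\qquad\frac{\partial_j^2V}{V}=\theta^2A^2-\theta B,\qquad\sum_{p\ne j}\frac{\partial_pV}{(y_p-y_j)V}=\theta\Big(B-\frac{A^2-C}2\Big).
\end{equation}

\subsection{The explicit functions $\F_\beta$}

Call $\sigma\in\{\pm1\}^{2N}$ \emph{compatible} with $\beta$ if $\sigma_a=-\sigma_b$ for every link $\{a,b\}\in\beta$. Setting $\sigma_{a_r}=\tau_r$ turns~\eqref{eq:F} into the bosonized form familiar from Ising spin correlations (cf.~\cite{CHI15}):
\begin{equation}\label{eq:boson}
\F_\beta^2=\sum_{\sigma\text{ compatible}}V_\sigma,\qquad V_\sigma=\prod_{i<k}(x_k-x_i)^{\sigma_i\sigma_k/4}.
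\end{equation}

\begin{lemma}\label{lem:F}
The functions $\F_\beta$ satisfy \textnormal{(PDE)}, \textnormal{(COV)}, \textnormal{(PLB)}, and \textnormal{(ASY)}.
\end{lemma}

\begin{proof}
(PLB) is clear. (COV) follows from $(\varphi(x)-\varphi(y))^2=\varphi'(x)\varphi'(y)(x-y)^2$ and $\sum_{k\ne i}\sigma_i\sigma_k=-1$.

For (ASY), multiply~\eqref{eq:boson} by $(x_{j+1}-x_j)^{1/4}$. Only the terms with $\sigma_j=-\sigma_{j+1}$ survive, and in them the factors involving $x_j$ and $x_{j+1}$ cancel in the limit. Deleting these two coordinates maps the surviving $\sigma$ onto the vectors compatible with $\beta'$. This map is two-to-one if $\{j,j+1\}\in\beta$, and one-to-one otherwise.

For (PDE), fix $j$. Since $V_\sigma=V_{-\sigma}$, we may restrict to $\sigma_j=1$. Let $\langle\cdot\rangle$ denote the average over such compatible $\sigma$, with weights proportional to $V_\sigma$. Applying~\eqref{eq:calc} with $\theta=1/4$ and $e=\sigma$ gives
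\begin{equation}\label{eq:DF}
\frac{\D_j\F_\beta}{\F_\beta}
=\frac83\Big(\frac{\langle A^2\rangle}{32}-\frac{\langle B\rangle}8-\frac{\langle A\rangle^2}{64}\Big)+\frac{\langle B\rangle}4-\frac{\langle A^2\rangle}8
=-\frac{\langle A^2\rangle+\langle A\rangle^2+2\langle B\rangle}{24}.
\end{equation}
We show that this vanishes by a residue argument in the style of Hirota's bilinear identities. For two such vectors $\sigma,\sigma'$, put $m=(\sigma+\sigma')/2\in\{0,\pm1\}^{2N}$ and
\[
R(z)=\frac1{(z-x_j)^3}\prod_{i\ne j}\Big(\frac{x_j-x_i}{z-x_i}\Big)^{m_i}.
\]
Since $\sum_{i\ne j}m_i=-1$, we have $R(z)=O(z^{-2})$ at infinity, so the residues of $R$ sum to zero. The residue at $x_j$ is $(A+A')^2/8+(B+B')/4$, where primes refer to $\sigma'$. Its average with weights $V_\sigma V_{\sigma'}$ is $(\langle A^2\rangle+\langle A\rangle^2+2\langle B\rangle)/4$. It thus suffices to show that the other weighted residues cancel.

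The other poles are the points $x_a$ with $a\neq j$ and $m_a=1$. Let $b$ be the partner of $a$. Then $m_b=-1$, so $b\ne j$, and
\[
V_\sigma V_{\sigma'}\Res_{z=x_a}R=\frac{(x_a-x_b)\,Y}{(x_a-x_j)(x_b-x_j)}\prod_{i\ne a,b}\frac{\operatorname{sgn}(x_a-x_i)^{m_i}}{|(x_a-x_i)(x_b-x_i)|^{m_i/2}}.
\]
Here $Y$ is symmetric in $a,b$ and depends only on the other coordinates of $\sigma,\sigma'$. As $\beta$ is non-crossing, the indices $i$ between $a$ and $b$ with $m_i\ne0$ come in linked pairs. So the product of signs is also symmetric in $a,b$, and the whole expression is antisymmetric. Flipping the coordinates $a$ and $b$ in both $\sigma$ and $\sigma'$ moves the pole to $x_b$ and therefore reverses the sign of the weighted residue. This involution gives the cancellation.
\end{proof}

\subsection{The Coulomb gas integrals $\G_\beta$}

\begin{lemma}\label{lem:G}
The functions $\G_\beta$ satisfy \textnormal{(PDE)}, \textnormal{(COV)}, \textnormal{(PLB)}, and \textnormal{(ASY)}.
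\end{lemma}

\begin{proof}
For (PLB), take the contours to be semicircles. Then $|u_r-u_s|\le x_{2N}-x_1$, and $|u_r-x_i|$ is at least the smallest gap between marked points when $i\ne a_r,b_r$.

(PDE) and (COV) follow by the classical method of total derivatives~\cite{DF84,Dub06,KP20}. Replacing each contour by a thin Pochhammer loop around it multiplies the integral by a non-zero constant. After this replacement, derivatives in $u_r$ integrate to zero. The integrand $f$ has the form $V$, with $\theta=3/8$ and with charges $e=1$ at the $x_i$ and $e=-2$ at the $u_r$. So~\eqref{eq:calc} gives
\[
\D_jf=-\sum_r\partial_{u_r}\Big(\frac{2f}{u_r-x_j}\Big),
\]
which proves (PDE). The function $\G_\beta$ is translation invariant and homogeneous of degree $-N/8$. With $P(z)=\prod_i(z-x_i)$ and $Q(z)=\prod_r(z-u_r)$, we also have
\begin{align*}
\sum_i\Big(x_i^2\partial_i+\frac{x_i}8\Big)f+\sum_r\partial_{u_r}(u_r^2f)&=\frac f4\Big(2\sum_ru_r-\sum_ix_i\Big)\\
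&=\frac f4\sum_r\Res_{z=u_r}\frac{P(z)}{Q(z)^2}=\sum_r\partial_{u_r}\Big(\frac{P(u_r)}{Q'(u_r)^2}f\Big).
\end{align*}
Hence $\sum_i(x_i^2\partial_i+2hx_i)\G_\beta=0$. This is covariance under $z\mapsto z/(1+cz)$, and (COV) follows.

For (ASY), put $\eps=x_{j+1}-x_j$. The normalization and the prefactor in $f$ combine to $\eps^{1/2}$. When one variable $u$ tends to $x_*$ together with $x_j$ and $x_{j+1}$, the factors coupling these three points to the others cancel in modulus, because their total charge is zero. If $\{j,j+1\}\in\beta$, the integral along that link therefore contributes $C_0\int_0^1(s(1-s))^{-3/4}\ud s=\sqrt2$, as required.

Suppose now that $\{j,j+1\}\notin\beta$. Let $u$ and $v$ be the variables whose contours have endpoints $x_j$ and $x_{j+1}$. Fix a small $d>0$. Deform these contours so that they reach $x_j$ and $x_{j+1}$ along the segments $[x_*-d,x_j]$ and $[x_{j+1},x_*+d]$, and are otherwise independent of $x_j,x_{j+1}$. Together with $[x_j,x_{j+1}]$ they form a path $\Gamma$, which is a contour for the new link of $\beta'$. On the two segments, with $s=x_j-u$ and $t=v-x_{j+1}$, the singular factors are
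\[
\eps^{1/2}k_\eps(s)\,k_\eps(t)\,(s+t+\eps)^{3/2},\qquad k_\eps(s)=s^{-3/4}(s+\eps)^{-3/4}.
\]
The region where neither variable lies on its segment contributes $O(\eps^{1/2})$. Split the rest according to which of $u,v$ is closer to $[x_j,x_{j+1}]$ along $\Gamma$. Where $u$ is closer, substitute $s=\eps s'$, so that $\eps^{1/2}k_\eps(s)\,\ud s=k_1(s')\,\ud s'$. For $s\le t$, we have $k_\eps(t)(s+t+\eps)^{3/2}=O(t^{-3/4})$, so dominated convergence applies. The variable $u$ tends to $x_*$ and produces the factor
\[
\int_0^\infty k_1(s')\,\ud s'=\frac{\Gamma(1/4)\Gamma(1/2)}{\Gamma(3/4)}=\frac1{C_0}.
\]
What remains is the integrand of $\G_{\beta'}$, up to a constant phase, with $v$ running over one of the two parts of $\Gamma$ separated by $x_*$. The region where $v$ is closer gives the other part. The two contributions have the same phase and matching orientations, since both come from one branch of $f$ on the product of the two segments. So the limit is $\lambda\,\G_{\beta'}$ for a constant $\lambda$ with $|\lambda|=1$.

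To find $\lambda$, note that $f>0$ whenever each $u_r$ lies in $(x_{a_r},x_{b_r})$ close to \emph{either} endpoint. Indeed, moving from one end to the other passes over some number $n$ of variables and over $2n$ marked points, and the phases cancel. Among the links at $j$ and $j+1$, choose one that is not nested inside the other. Its far endpoint is a left endpoint for both this link and the new link, or a right endpoint for both. Place its variable just inside that endpoint. Place the other one of $u,v$ on its segment, which lies on the inner side of its own link. Place all remaining variables next to their left endpoints. At this configuration both integrands are positive and every contour is traversed from left to right. Hence $\lambda=1$.
\end{proof}

\section{Interfaces in the FK-Ising model: Joint convergence}\label{sec:interfaces}

In this section, we identify curves and marked points with their images in $\overline\U$ under $\Phi_\delta$ or $\Phi$. Indices are taken modulo $2N$.

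\subsection{Preliminaries}\label{sec:prelim}

Let $K\subset\overline\U$ be a compact set all of whose components meet $\partial\U$, and let $\ell=\{a,b\}$. Suppose that $x_a,x_b\notin K$ lie on the boundary of one component $D$ of $\U\setminus K$. We define the measure
\[
S^\ell_{\U\setminus K}=H_D(x_a,x_b)^h\times\big(\text{law of $\SLE_\kappa$ in $D$ between $x_a$ and $x_b$}\big),
\]
where $H$ is the boundary Poisson kernel, normalized by $H_\HH(x,y)=|x-y|^{-2}$. In all other cases, we set $S^\ell_{\U\setminus K}=0$. Similarly, $\Z_\alpha(\U\setminus K)$ denotes the product of the pure partition functions of the components, and is zero if $K$ hits or separates the endpoints of a link of $\alpha$.

We use five known results. In (I4), $I$ is a closed arc of $\partial\U$ whose endpoints form the link $\ell$.

\begin{itemize}
\item[(I1)] \textbf{One interface}~\cite{CDHKS14,KS17}. For $N=1$ and Carath\'eodory convergent domains, the interface converges weakly to chordal $\SLE_{16/3}$. The interfaces satisfy the conformally invariant crossing Condition~(C) of~\cite{KS17}. The limit is reversible, since the discrete curves are.

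\item[(I2)] \textbf{Change of coordinates}~\cite[Theorem~4.2]{Kar18}. Consider random chordal curves satisfying Condition~(C), in uniformly bounded domains that converge in the close-Carath\'eodory sense. If their uniformized images converge weakly, then the curves themselves converge weakly to the conformal image of that limit. We apply this only to domains that coincide with $\U$ near the two endpoints, for which Carath\'eodory convergence is automatically close.

\item[(I3)] \textbf{Four points}~\cite[Theorem~6.1]{CS12}. For $N=2$ and Carath\'eodory convergent polygons,
\[
\PP^\delta\big[\vartheta^\delta=\{\{1,4\},\{2,3\}\}\big]\longrightarrow\frac{\sqrt{1-\sqrt{1-\chi}}}{\sqrt{1-\sqrt{1-\chi}}+\sqrt{1-\sqrt\chi}},\qquad\chi=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}.
\]

\item[(I4)] \textbf{Boundary perturbation}~\cite[Section~5]{LSW03},~\cite[Lemmas~2.3 and~3.6]{BPW21}. Let $\eps<\dist(K,I)$, and let $D$ be the component of $\U\setminus K$ adjacent to $I$. The set of curves staying within distance $\eps$ of $I$ has positive $S^\ell_\U$-measure. On this set,
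\[
S^\ell_{\U\setminus K}(\ud\gamma)=e^{c\,\mu(\gamma,\U\setminus D)}\,S^\ell_\U(\ud\gamma).
\]
Here $c>0$ is a constant, and $\mu(A,B)$ is the Brownian loop measure of the loops in $\U$ that meet both $A$ and $B$. It is finite when $\dist(A,B)>0$.

\item[(I5)] \textbf{Cascade relation}~\cite[Section~6]{Wu20}. For every link $\ell\in\alpha$,
\[
\Z_\alpha(\U)=\int\Z_{\alpha\setminus\ell}(\U\setminus\eta)\,S^\ell_\U(\ud\eta).
\]
By conformal covariance, the same holds in each component of $\U\setminus K$.
\end{itemize}

Following~\cite{KL07,Wu20,Zha23}, for an ordering $\ell_1,\dots,\ell_N$ of the links of $\alpha$ we define
\begin{equation}\label{eq:nu}
\nu_\alpha(\ud\eta_1\cdots\ud\eta_N)=S^{\ell_1}_\U(\ud\eta_1)\,S^{\ell_2}_{\U\setminus\eta_1}(\ud\eta_2)\cdots S^{\ell_N}_{\U\setminus(\eta_1\cup\dots\cup\eta_{N-1})}(\ud\eta_N).
\end{equation}
By (I5), applied repeatedly, $\nu_\alpha$ has total mass $\Z_\alpha=\Z_\alpha(\U)$, and the marginal of $\eta_1$ is
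\begin{equation}\label{eq:marginal}
\Z_{\alpha\setminus\ell_1}(\U\setminus\eta_1)\,S_\U^{\ell_1}(\ud\eta_1).
\end{equation}
Call the ordering \emph{admissible} if, for each $n$, the endpoints of $\ell_n$ are cyclic neighbors among the endpoints of $\ell_1,\dots,\ell_n$. A pattern with at least two links has at least two links joining cyclic neighbors. Removing such links one at a time shows that every link comes first in some admissible ordering.

\begin{proposition}\label{prop:main}
Suppose that the discrete polygons converge in the Carath\'eodory sense. For every $\alpha\in\LP_N$ and every admissible ordering, the law of the $N$ interfaces under $\PP^\delta$, restricted to $\{\vartheta^\delta=\alpha\}$, converges weakly to $\nu_\alpha/\sum_{\alpha'\in\LP_N}\Z_{\alpha'}$. In particular, $\nu_\alpha$ is the same for all admissible orderings.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:main}: The induction}

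Let $N\ge2$ and fix $k$. Write $\ell=\{k,k+1\}$, and let $I$ be the closed counterclockwise arc from $x_k$ to $x_{k+1}$. On the event $E=\{\ell\in\vartheta^\delta\}$, let $\gamma$ be the interface joining $x_k^\delta$ to $x^\delta_{k+1}$, and let $\xi$ be the family of the other $N-1$ interfaces.

Let $\rho(K)$ denote the total mass of $S^\ell_{\U\setminus K}$. It is bounded by $\rho(\emptyset)$, and it vanishes for a family $\xi$ of curves that meets $I$. Suppose that sets $K_n$ converge in the Hausdorff metric to a set $K$ disjoint from $I$. Then the complementary components adjacent to $I$ converge in the Carath\'eodory sense, and $\rho(K_n)\to\rho(K)>0$ by Schwarz reflection. Combining this domain convergence with the Markov property, (I1), and (I2), we obtain:
\begin{itemize}
\item[($*$)] If possible values $\xi^\delta$ of $\xi$ converge in the Hausdorff metric to a set $K$ disjoint from $I$, then the conditional law of $\gamma$ given $\xi=\xi^\delta$ converges weakly to $S^\ell_{\U\setminus K}/\rho(K)$.
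\end{itemize}

We need two lemmas, which are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:hug}
There exist $\eps_\delta\to0$, numbers $a_\delta>0$, and functions $g_\delta\ge0$ that vanish unless $\gamma$ stays within distance $\eps_\delta$ of $I$, with the following property. For every $r>0$,
\[
\rho(\xi)\,\E^\delta[g_\delta(\gamma)\mid\xi]=a_\delta\,(1+o(1))\qquad\text{as }\delta\to0,
\]
uniformly over $\xi$ with $\dist(\xi,I)\ge r$.
\end{lemma}

\begin{lemma}\label{lem:avoid}
We have $\lim_{r\to0}\limsup_{\delta\to0}\PP^\delta[E,\ \dist(\xi,I)<r]=0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The case $N=1$ is (I1). Let $N\ge2$, and assume the proposition for $N-1$. Let $\nu'$ be the sum of the measures~\eqref{eq:nu} over all link patterns of the $2N-2$ points other than $x_k,x_{k+1}$, and let $|\nu'|$ be its total mass. By definition,
\begin{equation}\label{eq:addlink}
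\nu'(\ud\xi)\,S^\ell_{\U\setminus\xi}(\ud\gamma)=\sum_{\alpha\ni\ell}\nu_\alpha(\ud\xi\,\ud\gamma),
\end{equation}
where the orderings on the right are admissible and end with $\ell$.

\emph{Step 1: Conditioning in two orders.} Let $F(\xi)$ be bounded and continuous, and suppose that it vanishes when $\dist(\xi,I)<r$, for some $r>0$. Then $F\rho$ has the same properties. Consider
\[
X_\delta=\E^\delta\big[\mathbf 1_E\,F(\xi)\rho(\xi)\,g_\delta(\gamma)\big].
\]
Conditioning on $\xi$ and using Lemma~\ref{lem:hug}, we get
\begin{equation}\label{eq:first}
X_\delta=a_\delta\big(\E^\delta[\mathbf 1_EF(\xi)]+o(1)\big).
\end{equation}

Now condition on $\gamma$ instead. Take any sequence of its possible values with $g_\delta(\gamma)>0$. As $\eps_\delta\to0$, the polygons that remain after cutting along $\gamma$ converge to $\Omega$ with the other $2N-2$ marked points. The Markov property and the induction hypothesis show that the conditional law of $\xi$, in the uniformizing coordinates of these polygons, converges to $\nu'/|\nu'|$. By Schwarz reflection, the maps from the original coordinates to the new ones converge to the identity, uniformly outside every neighborhood of $I$. Since $F\rho$ vanishes on families that come close to $I$, the change of coordinates does not affect the limit of its expectation. The sequence was arbitrary, so $\E^\delta[(F\rho)(\xi)\mid\gamma]\to\nu'(F\rho)/|\nu'|$ uniformly on $\{g_\delta(\gamma)>0\}$. Therefore
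\begin{equation}\label{eq:second}
X_\delta=\E^\delta[\mathbf 1_E\,g_\delta(\gamma)]\,\big(\nu'(F\rho)/|\nu'|+o(1)\big).
\end{equation}
Comparing~\eqref{eq:first} and~\eqref{eq:second}, we find constants $c^\delta_k\ge0$, independent of $F$, such that
\begin{equation}\label{eq:key}
\E^\delta[\mathbf 1_EF(\xi)]=c_k^\delta\,\big(\nu'(F\rho)+o(1)\big)+o(1).
\end{equation}

\emph{Step 2: The law on $E$, up to a constant.} By~\eqref{eq:addlink}, we have $\nu'(\rho)=\sum_{\alpha\ni\ell}\Z_\alpha>0$. So $\nu'(F\rho)>0$ for some $F$ as above, and~\eqref{eq:key} shows that $c^\delta_k$ is bounded. From any sequence $\delta\to0$, extract a subsequence along which $c_k^\delta\to c_k$ for every $k$.

Lemma~\ref{lem:avoid} extends the convergence $\E^\delta[\mathbf 1_EF(\xi)]\to c_k\,\nu'(F\rho)$ to all bounded continuous $F$. Thus the law of $\xi$ on $E$ converges weakly to $c_k\,\rho\,\nu'$, a measure carried by families disjoint from $I$. By ($*$) and~\eqref{eq:addlink}, the law of $(\xi,\gamma)$ on $E$ converges weakly to $c_k\sum_{\alpha\ni\ell}\nu_\alpha$. The endpoints of the curves determine the pattern, so this convergence holds for each $\alpha$ separately. In particular,
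\begin{equation}\label{eq:ck}
\PP^\delta[\vartheta^\delta=\alpha]\longrightarrow c_k\,\Z_\alpha\qquad\text{whenever }\{k,k+1\}\in\alpha.
\end{equation}

\emph{Step 3: The constants.} If $\{k,k+1\}$ and $\{l,l+1\}$ are disjoint, then some $\alpha$ contains both, and~\eqref{eq:ck} gives $c_k=c_l$. For $N\ge3$, this yields $c_{k+2}=c_k=c_{k+3}$ for all $k$, so all the constants are equal.

For $N=2$, it yields $c_1=c_3$ and $c_2=c_4$. Let $\alpha_1=\{\{1,2\},\{3,4\}\}$ and $\alpha_2=\{\{1,4\},\{2,3\}\}$. Write $\chi=\sin^22\phi$ with $0<\phi<\pi/4$. Proposition~\ref{prop:identity} and~\eqref{eq:boson} give
\[
\frac{2\Z_{\alpha_1}+\sqrt2\,\Z_{\alpha_2}}{\sqrt2\,\Z_{\alpha_1}+2\Z_{\alpha_2}}=\frac{\F_{\alpha_1}}{\F_{\alpha_2}}=\frac{\sqrt{1+\sqrt{1-\chi}}}{\sqrt{1+\sqrt\chi}}=\frac{\sqrt2\cos\phi}{\cos\phi+\sin\phi},
\]
and hence
\[
\frac{\Z_{\alpha_2}}{\Z_{\alpha_1}}=\frac{\sqrt2\sin\phi}{\cos\phi-\sin\phi}=\frac{\sqrt{1-\sqrt{1-\chi}}}{\sqrt{1-\sqrt\chi}}.
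\]
By (I3), this is also the limiting ratio of the two probabilities. So $c_1=c_2$.

In both cases, every pattern contains a link $\{k,k+1\}$. Summing~\eqref{eq:ck} over $\alpha$ shows that the common constant is $1/\sum_\alpha\Z_\alpha$. It does not depend on the subsequence, which completes the induction.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:hug} and~\ref{lem:avoid}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:hug}]
Let $I_r$ be the open $r$-neighborhood of $I$ in $\U$. For $\eps<r$, put
\[
g^\eps(\gamma)=\Big(1-\eps^{-1}\max_{z\in\gamma}\dist(z,I)\Big)_+,\qquad a^\eps=\int g^\eps\,\ud S^\ell_\U,\qquad\mu_{\eps,r}=\mu(I_\eps,\U\setminus I_r).
\]
The function $g^\eps$ is bounded and continuous. By (I4), we have $a^\eps>0$ and
\[
a^\eps\le\int g^\eps\,\ud S^\ell_{\U\setminus K}\le a^\eps e^{c\mu_{\eps,r}}\qquad\text{whenever }\dist(K,I)\ge r.
\]
Every sequence of families $\xi^\delta$ at distance at least $r$ from $I$ has a subsequence that converges in the Hausdorff metric. So ($*$) implies that
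\[
\limsup_{\delta\to0}\ \sup_{\dist(\xi,I)\ge r}\bigg|\frac{\rho(\xi)\,\E^\delta[g^\eps(\gamma)\mid\xi]}{a^\eps}-1\bigg|\le e^{c\mu_{\eps,r}}-1.
\]
Each loop in $\U$ is at a positive distance from $I$, so $\mu_{\eps,r}\to0$ as $\eps\to0$ by dominated convergence. By a diagonal argument, we can let $\eps_\delta\to0$ so slowly that the supremum with $\eps=\eps_\delta$ tends to zero for every $r$. Take $g_\delta=g^{\eps_\delta}$ and $a_\delta=a^{\eps_\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
This is a leftmost-crossing argument of Russo--Seymour--Welsh type. By duality, we may assume that $I^\delta=(x_k^\delta\,x^\delta_{k+1})$ is wired. Let $J$ be the union of the other wired arcs. By~\eqref{eq:reweight}, the loop measure and the random-cluster measure with no exterior wiring are comparable up to a factor depending only on $N$. We work with the latter. On $E$, no open path joins $I^\delta$ to $J$, while every curve of $\xi$ runs along an open cluster attached to $J$.

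Map $\Omega^\delta$ conformally onto a rectangle $(0,1)\times(0,L_\delta)$, so that $I^\delta$ is the bottom side and the two adjacent free arcs are the vertical sides. Then $L_\delta\to L\in(0,\infty)$. By the Beurling estimate, the images of the lattice faces have diameter $o(1)$, uniformly. For small fixed $s>0$, we can therefore choose a simple lattice path $\Lambda$ that joins the vertical sides and is within $o(1)$, as a curve, of the horizontal segment at height $s$. If $r$ and $\delta$ are small enough, the event in the lemma implies $\{J\leftrightarrow\Lambda,\ J\not\leftrightarrow I^\delta\}$. It suffices to show that the probability of this event tends to zero as $\delta\to0$ and then $s\to0$.

Consider the open paths above $\Lambda$ that join $J$ to $\Lambda$. If there is one, then either the leftmost one ends on the left half of $\Lambda$, or the rightmost one ends on the right half. By symmetry, we treat the first case. Condition on the leftmost path $\Pi$. This reveals only edges above $\Lambda$ that lie on $\Pi$ or to its left.

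Let $Q$ consist of the region below $\Lambda$ and the component to the right of $\Pi$ that is adjacent to $\Lambda$. Let $\Pi'$ be the part of $\Pi$ on $\partial Q$. By comparison of boundary conditions, the conditional law in $Q$ dominates the random-cluster measure that is wired separately on $\Pi'$ and $I^\delta$, and free elsewhere. If $\Pi'\leftrightarrow I^\delta$ in $Q$, then $J\leftrightarrow I^\delta$.

Put $R=\min\{1,L\}/3$. Consider the semicircles with radii in $(2s,R)$, centered at the point of the bottom side below the endpoint of $\Pi$. Followed from its right end, each of them starts on $I^\delta$ and stays in $Q$ until it hits $\Pi'$. So the extremal distance between $\Pi'$ and $I^\delta$ in $Q$ is at most $\pi/\log(R/2s)$.

Fix $s$, and view $Q$ from the center of the region below $\Lambda$. The arc $I^\delta$ and the two free arcs have harmonic measure bounded below, uniformly in $\delta$ and $\Pi$. The bound on the extremal distance then gives the same for $\Pi'$. Hence every sequence of such quadrilaterals with $\delta\to0$ has a subsequence that converges in the Carath\'eodory sense to a polygon with four distinct marked points. By (I3) and~\eqref{eq:reweight}, the probability that $\Pi'\not\leftrightarrow I^\delta$ converges along this subsequence to a function of the extremal distance, and this function vanishes at zero. So the conditional probability that $J\not\leftrightarrow I^\delta$ tends to zero as $\delta\to0$ and then $s\to0$, uniformly in $\Pi$.
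\end{proof}

\section{Connection probabilities and Loewner chains: Proofs of Theorems~\ref{thm:loewner} and~\ref{thm:proba}}\label{sec:final}

By~\eqref{eq:reweight} and Propositions~\ref{prop:identity} and~\ref{prop:main}, the joint law of the $N$ interfaces under $\PP^\delta_\beta$ converges weakly to
\begin{equation}\label{eq:limit}
\frac1{\F_\beta}\sum_{\alpha\in\LP_N}\M_{\alpha,\beta}\,\nu_\alpha.
\end{equation}
The measures $\nu_\alpha$ and the function $\F_\beta$ carry the same conformal covariance factors. We may thus transport~\eqref{eq:limit} to $\HH$, and we write $x_j$ for $\varphi(x_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:proba}]
The term of~\eqref{eq:limit} indexed by $\alpha$ is the limit of the law restricted to $\{\vartheta^\delta=\alpha\}$. Its total mass is $\M_{\alpha,\beta}\Z_\alpha/\F_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loewner}]
The identity $\F_\beta=\G_\beta$ is part of Proposition~\ref{prop:identity}. It remains to identify the curve $\eta$ from $x_i$ under~\eqref{eq:limit}. Let $g_t$ and $W_t$ be its Loewner maps and driving function. Put $V^j_t=g_t(x_j)$ and $X_t=(V_t^1,\dots,V_t^{i-1},W_t,V_t^{i+1},\dots,V_t^{2N})$. Let $\tau=\tau_n$ be the minimum of $n$ and the first time when $|W_t-V^j_t|\le1/n$ for some $j\ne i$. These times increase to the first time when a neighbor of $x_i$ is swallowed. All densities below refer to $\eta[0,\tau]$ and are taken with respect to $\SLE_\kappa$ from $x_i$ to $\infty$.

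Fix $\alpha$, let $\ell=\{i,b\}$ be its link at $i$, and choose an admissible ordering that starts with $\ell$. By the change of target for $\SLE$~\cite{SW05}, the measure $S_\HH^\ell$ has density $g_\tau'(x_b)^h|W_\tau-V^b_\tau|^{-2h}$. By the domain Markov property, conformal covariance, and (I5), the conditional expectation of $\Z_{\alpha\setminus\ell}(\HH\setminus\eta)$ given $\eta[0,\tau]$ under this $\SLE$ is
\[
|W_\tau-V_\tau^b|^{2h}\,\Z_\alpha(X_\tau)\prod_{j\ne i,b}g_\tau'(x_j)^h.
\]
By~\eqref{eq:marginal}, the density of $\nu_\alpha$ is the product of these two expressions, namely $\Z_\alpha(X_\tau)\prod_{j\ne i}g_\tau'(x_j)^h$. Summing over $\alpha$ and using Proposition~\ref{prop:identity}, we find that~\eqref{eq:limit} has density
\[
\frac{\F_\beta(X_\tau)}{\F_\beta(X_0)}\prod_{j\ne i}g_\tau'(x_j)^h.
\]
The same formula holds with $t\wedge\tau$ in place of $\tau$. Girsanov's theorem gives~\eqref{eq:sde} up to time $\tau_n$, and letting $n\to\infty$ completes the proof.
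\end{proof}

\end{document}
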